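\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\Price}{\textsc{Price}}
\newcommand{\CondPrice}{\textsc{CondPrice}}
\newcommand{\DecUtil}{\textsc{DecUtil}}
\newcommand{\ZeroUtil}{\textsc{ZeroUtil}}
\newcommand{\ExUtil}{\textsc{ExUtil}}
\newcommand{\NewState}{\mathtt{NewState}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}

\title{When Can a Market Maker Stop Paying for Information?}
\author{Claude}
\date{Autonomous unpublished manuscript}

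\begin{document}
\maketitle

\begin{abstract}
We consider a cost-function-based market maker that wants to remove or reduce the reward for knowing an observation while keeping the rewards for all further information. Dud\'ik, Frongillo and Wortman Vaughan (2014) gave a geometric condition that is sufficient, but not necessary, for removing the reward, and a gradual mechanism for linearly constrained markets. We find the exact geometric condition under which the reward can be removed for every cost function and state. Under the same condition, the reward can be multiplied by any prescribed factor in $(0,1)$ without moving prices. For a fixed cost function we determine which factors are attainable at all states. We then dispense with the condition: in every market, one additional security makes every factor attainable. If the securities must be chosen before the state is known, two suffice. Both numbers are optimal. Finally, we characterize when the reward can be driven to zero by cost functions fixed in advance. None of the mechanisms increases the worst-case loss.
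\end{abstract}

\section{INTRODUCTION}

A prediction market collects forecasts by selling securities whose payoffs depend on a future outcome. Suppose that a committee is about to vote, and that for each member there is a security paying \$1 if that member votes yes. A \emph{market maker} quotes prices for all bundles of these securities, usually by means of a convex \emph{cost function}~\cite{ACV,CP,Hanson}. It expects to lose money to informed traders, and this loss is what it pays for the forecast.

Some information is not worth paying for. If the committee announces its tally at noon and publishes the individual votes a week later, then after noon anyone can make a riskless profit from the tally. Halting trade prevents this, but it also ends the collection of information about the individual votes. Dud\'ik, Frongillo and Wortman Vaughan~\cite{DFW}, henceforth DFW, asked whether the market maker can instead change its cost function, without learning the announced value $X$, so that knowledge of $X$ earns less and additional knowledge earns the same as before. They studied two settings.
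\begin{itemize}
\item In \emph{sudden revelation}, the reward for $X$ should drop to zero. DFW's main theorem says that this is possible at a given state exactly when a certain convex roof, built from that state, agrees with the function defining it. They show that this always holds if the realizations of $X$ correspond to disjoint faces of the price space. Their examples show that the face condition is not necessary, and that the goal can be impossible, as it is for the tally of two votes under the logarithmic cost.
\item In \emph{gradual decrease}, the reward should shrink while prices stay in place. DFW obtain a strict decrease when the market is linearly constrained~\cite{DLP} and $X$ is the payoff of a differentiable, ``tight'' submarket. The size of the decrease cannot be prescribed, and the reward need not tend to zero (Example~\ref{ex:lcmm}).
\end{itemize}

We determine what is possible in both settings. For sudden revelation (Sec.~\ref{sec:sudden}), the reward can be removed for all cost functions and states if and only if each realization either gives a face disjoint from the other realizations or determines all payoffs (Theorem~\ref{thm:main}). For a fixed cost function we give a criterion that does not mention states (Theorem~\ref{thm:fixed}). For binary securities, DFW's sufficient condition turns out to be necessary for every individual cost function, even if one asks only for a constant-factor decrease (Theorem~\ref{thm:binary}). All of these obstructions disappear if the market maker may list one more security (Theorem~\ref{thm:extra}).

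For gradual decrease (Sec.~\ref{sec:gradual}), we give a mechanism that starts from any cost function and follows any schedule exactly, down to zero (Theorem~\ref{thm:adaptive}). Its cost function depends on past states, a possibility that DFW mention but do not pursue. We characterize when this dependence can be avoided (Theorem~\ref{thm:oblivious}).

To our knowledge, DFW's results are the strongest previous ones on these questions. Kroer et al.~\cite{KDLB} adapt their construction to partial outcomes that the market maker observes. Other work varies liquidity with trading volume~\cite{AFLV}, with the resolution of the securities~\cite{DWPR}, by online learning~\cite{NNFW}, or to meet a target schedule of losses~\cite{MRZ}; the goal there is not to isolate the reward for one observation. We take from DFW the model, the use of convex roofs, the treatment of faces, and the method of bounding loss. Extending convex functions from nonconvex domains is a classical subject~\cite{PW}, and we eliminate the market state by an instance of Toland's duality~\cite{Toland}.

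\section{SETTING AND DESIDERATA}

We restate the model of~\cite{DFW} and then introduce a quantitative form of its desiderata. Proofs appear in the appendix.

\subsection{COST-FUNCTION-BASED MARKET MAKING}

A market consists of a finite outcome set $\Omega$ and a payoff function $\rho:\Omega\to\reals^K$. Its \emph{price space} is the polytope $\M=\conv\rho(\Omega)$. A \emph{cost function} is a function
\[
C(q)=\max_{\mu\in\M}\,[q\cdot\mu-R(\mu)],
\]
where $R$ is continuous and convex on $\M$. Extended by $+\infty$ outside $\M$, the function $R$ is the conjugate of $C$. These are the arbitrage-free, bounded-loss cost functions of~\cite{DFW}; they need not be differentiable. In state $s\in\reals^K$, a bundle $r$ costs $C(s+r)-C(s)$, pays $r\cdot\rho(\omega)$, and moves the state to $s+r$. The set of current prices is $p(s)=\partial C(s)$.

\subsection{OBSERVATIONS AND UTILITY}

An \emph{observation} is a map $X$ from $\Omega$ onto a set $\X$. Write $\Omega^x=X^{-1}(x)$, and call $\M^x=\conv\rho(\Omega^x)$ the \emph{cell} of $x$. The desiderata below depend on $X$ only through its collection of cells. We therefore merge realizations with the same cell, and \emph{assume throughout that the cells are distinct}. They may overlap. The \emph{conditional cost} is $C^x(q)=\max_{\mu\in\M^x}[q\cdot\mu-R(\mu)]$.

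The \emph{profile} of $C$ at $s$ is the mixed Bregman divergence
\[
f_s(\mu)=R(\mu)+C(s)-s\cdot\mu,\qquad \mu\in\M .
\]
It is nonnegative, with zero set $p(s)$. By~\cite[Theorem 1]{DFW}, $f_s(\mu)$ is the largest expected profit of a trader whose expected payoff vector is $\mu$, and
\[
u_x(s)=\min_{\M^x}f_s=C(s)-C^x(s)
\]
is the largest profit that a trader can guarantee from knowing $X=x$ (both in the sense of suprema). These are the market maker's \emph{utilities} for $\mu$ and for $X=x$. On $\M^x$, the difference $f_s-u_x(s)$ is the \emph{excess utility}. Its zeros form the set $p^x(s)=\partial C^x(s)$ of \emph{conditional prices}. We drop $s$ when it is clear.

\subsection{DESIDERATA}

A \emph{switch} replaces $(C,s)$ by a new cost function and state. We write $g$ for the new profile and $\tu_x=\min_{\M^x}g$. Every continuous convex $g$ on $\M$ with minimum $0$ is a profile: take the conjugate $g(\mu)+s\cdot\mu$ and the state $s$. Table~\ref{tab:des} lists DFW's desiderata in these terms.

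\begin{table}[h]
\centering
\caption{The desiderata of~\cite{DFW}. Conditions involving $x$ are required for all $x\in\X$.}
\label{tab:des}
\begin{tabular}{ll}
\toprule
\Price & $f$ and $g$ have the same zeros.\\
\CondPrice & $f$ and $g$ have the same minimizers on $\M^x$.\\
\DecUtil & $\tu_x\le u_x$, and $\tu_x<u_x$ if $u_x>0$.\\
\ZeroUtil & $\tu_x=0$.\\
\ExUtil & $g-\tu_x=f-u_x$ on $\M^x$.\\
\bottomrule
\end{tabular}
\end{table}

Note that \ExUtil{} implies \CondPrice, and \ZeroUtil{} implies \DecUtil. A switch satisfying \ExUtil{} and \ZeroUtil{} is an \emph{implicit submarket closing}, or \emph{closing} for short. Our main constructions meet the following stronger requirement.

\begin{definition}
For $\alpha\in[0,1]$, an \emph{$\alpha$-switch} is a switch such that
\[
g=f-(1-\alpha)u_x\ \text{ on each }\M^x,
\qquad\text{and}\qquad
\alpha f\le g\le f\ \text{ on }\M .
\]
\end{definition}

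An $\alpha$-switch satisfies \ExUtil{} and has $\tu_x=\alpha u_x$. It satisfies \Price{} if $\alpha>0$ and \DecUtil{} if $\alpha<1$, and it is a closing if $\alpha=0$. Because $g\le f$, it raises the reward for no belief and no event.

\section{SUDDEN REVELATION}
\label{sec:sudden}

Here the market maker performs one switch, which may depend on the current state. Closing is the main goal, but we treat all factors $\alpha$ at once in preparation for Sec.~\ref{sec:gradual}.

\subsection{THE EXACT GEOMETRIC CONDITION}

Following DFW, call an event \emph{exposed} if it is the set of maximizers of $v\cdot\rho(\omega)$ for some $v\in\reals^K$. The event $\Omega^x$ is exposed exactly when $\M^x$ is a face of $\M$ that meets no other cell. DFW's sufficient condition is that every $\Omega^x$ be exposed~\cite[Appendix G]{DFW}.

\begin{definition}
The observation $X$ is \emph{admissible} if, for each $x\in\X$, either $\Omega^x$ is exposed or $\M^x$ is a single point.
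\end{definition}

\begin{theorem}
\label{thm:main}
For any market and observation, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is admissible.
\item[(b)] For every $C$, $s$ and $\alpha\in[0,1]$, there is an $\alpha$-switch.
\item[(c)] For every $C$ and $s$, there is a closing.
\item[(d)] For every $C$ and $s$, some switch satisfies \ExUtil{} and \DecUtil.
\end{enumerate}
When they hold, an $\alpha$-switch is obtained by keeping the state $s$ and using
\begin{equation}
\label{eq:switch}
\tC(q)=\max\Bigl\{C(q),\ \max_{x\in\X}\bigl[C^x(q)+(1-\alpha)u_x(s)\bigr]\Bigr\}.
\end{equation}
\end{theorem}

For $\alpha=0$, the inner maximum is DFW's closing cost. Retaining $C$ as an additional term is what gives $g\le f$ and, for $\alpha>0$, holds prices in place.

The cost~\eqref{eq:switch} generally has kinks. If $R$ is strictly convex and $\alpha>0$, they can be avoided. Let $g_0$ be the profile of a $0$-switch. Then $\alpha f+(1-\alpha)g_0$ is the profile of an $\alpha$-switch, and it is strictly convex, so its cost function is differentiable~\cite[Theorem 26.3]{Rock}.

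\subsection{A FIXED COST FUNCTION}

When $X$ is not admissible, a particular cost function may still permit closing at every state. To decide this, we introduce a quantity that does not depend on the state. Let $\X_\bot=\X\cup\{\bot\}$, where $\bot$ stands for observing nothing: $\M^\bot=\M$, $C^\bot=C$ and $u_\bot=0$. Write $\Delta(I)$ for the probability vectors on $I$. For $\lambda$ in $\Delta(\X)$ or $\Delta(\X_\bot)$ and $\mu\in\M$, set
\[
R^\lambda(\mu)=\min\Bigl\{\sum_x\lambda_xR(\mu^x):\ \mu^x\in\M^x,\ \sum_x\lambda_x\mu^x=\mu\Bigr\},
\qquad J^\lambda=R^\lambda-R .
\]
Both functions are finite on the Minkowski sum $\M^\lambda=\sum_x\lambda_x\M^x$ and equal $+\infty$ elsewhere. Thus $J^\lambda(\mu)$ is the smallest Jensen gap of $R$ over all ways of splitting the belief $\mu$ among the cells with weights $\lambda$.

For $\varepsilon\ge0$, an \emph{$\varepsilon$-closing} is a switch satisfying \ZeroUtil{} with $f-u_x-\varepsilon\le g\le f-u_x$ on each $\M^x$. It may lower excess utilities by at most $\varepsilon$.

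\begin{theorem}
\label{thm:fixed}
Fix a cost function $C$, and let $\varepsilon\ge0$ and $\alpha\in[0,1)$.
\begin{enumerate}
\item[(a)] An $\varepsilon$-closing exists at every state if and only if
\[
\sup_{\M^y}J^\lambda\le\inf_{\M^y}J^\lambda+\varepsilon
\qquad\text{for all }y\in\X,\ \lambda\in\Delta(\X).
\]
In particular, closing is possible at every state if and only if each such $J^\lambda$ is constant, possibly $+\infty$, on each cell.
\item[(b)] An $\alpha$-switch exists at every state if and only if
\[
(1-\alpha)\sup_{\M^y}J^\lambda\le\inf_{\M^y}J^\lambda
\qquad\text{for all }y\in\X,\ \lambda\in\Delta(\X_\bot).
\]
\end{enumerate}
\end{theorem}

\begin{example}
Let $\Omega=\{0,1,2\}\times\{0,1\}$, $\rho(\omega)=\omega$ and $X=\omega_1$. The middle cell $\{1\}\times[0,1]$ violates admissibility. Suppose that $R(\mu)=R_1(\mu_1)+R_2(\mu_2)$ and $\lambda\in\Delta(\X)$. On $\M^y$, the function $J^\lambda$ equals $\sum_x\lambda_xR_1(x)-R_1(y)$ if $\sum_x\lambda_xx=y$, and $+\infty$ otherwise. So this cost function permits closing at every state.
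\end{example}

Such examples are fragile.

\begin{proposition}
\label{prop:generic}
If $X$ is not admissible, the functions $R$ that permit closing at every state form a closed, nowhere dense subset of the continuous convex functions on $\M$ under the uniform norm. Its complement contains a smooth, strongly convex function.
\end{proposition}

With binary securities there are no such examples at all.

\begin{theorem}
\label{thm:binary}
Suppose that every $\rho(\omega)$ is a vertex of $\M$, as is the case when $\rho(\Omega)\subseteq\{0,1\}^K$, and that some $\Omega^y$ is not exposed. Then for every cost function there are $x\in\X$, $B<\infty$ and states $s_n$ with $u_x(s_n)\to\infty$ such that every switch at $s_n$ satisfying \ExUtil{} and \DecUtil{} has $\tu_x\ge u_x(s_n)-B$.
\end{theorem}

In a binary market, then, either every factor $\alpha$ is attainable at all states, or no factor $\alpha<1$ is. Which case occurs does not depend on the cost function. In the committee market, where $\Omega=\{0,1\}^K$ and $\rho(\omega)=\omega$, the first case occurs exactly when every $\Omega^x$ is a subcube. For $K\ge2$, no cost function can handle the tally.

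\subsection{CLOSING IN EVERY MARKET}

The preceding obstructions concern a fixed set of securities. We now allow the market maker to list $d$ more, with payoffs $\sigma:\Omega\to\reals^d$.

\begin{definition}
The \emph{extension by $\sigma$} is the market with payoffs $(\rho,\sigma)$, price space $\M_+=\conv\{(\rho(\omega),\sigma(\omega)):\omega\in\Omega\}$, and conjugate $R_+(\mu,z)=R(\mu)$ on $\M_+$. The state $s$ becomes $(s,0)$.
\end{definition}

Since $\M_+$ projects onto $\M$, the extended cost satisfies $C_+(q,0)=C(q)$, and its profile at $(s,0)$ is $(\mu,z)\mapsto f_s(\mu)$. Extending therefore changes neither the cost of an existing bundle nor the utility for any belief or event. Its only effect is to make more switches available.

\begin{theorem}
\label{thm:extra}
Parts (a) and (b) hold for every market and observation.
\begin{enumerate}
\item[(a)] Given $C$ and $s$, extend by the single security $\sigma(\omega)=u_{X(\omega)}(s)$. Then an $\alpha$-switch exists at $(s,0)$ for every $\alpha\in[0,1]$. A closing is given by the state $(s,0)$ and the cost function
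\begin{equation}
\label{eq:extra}
\tC(q,r)=\max_{x\in\X}\bigl[C^x(q)+(1+r)\,u_x(s)\bigr].
\end{equation}
\item[(b)] Label the realizations by distinct real numbers, and extend by the two securities $\sigma=(X,X^2)$. Then every $\Omega^x$ is exposed, so $\alpha$-switches exist for all $\alpha$, all cost functions and all states.
\item[(c)] There are a market and an observation with the following property. For every $C$ and every single security $\sigma:\Omega\to\reals$, there is a state $s$ such that no switch of the extension at $(s,0)$ satisfies \ExUtil{} and $\tu=\alpha u$ with $\alpha<1$.
\end{enumerate}
\end{theorem}

By Theorem~\ref{thm:main}, the security in (a) cannot be omitted in general. So the worst-case number of additional securities is exactly one if they are chosen at the time of the switch, and exactly two if they are chosen in advance. The market maker still does not need to know $X$ at the switch, because the new securities are settled at the end with the others.

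\section{GRADUAL DECREASE}
\label{sec:gradual}

We now let the market maker switch before every trade. Its wishes are described by a nonincreasing \emph{schedule} $\beta:[0,\infty)\to(0,1]$ with $\beta(0)=1$: between times $t$ and $t'\ge t$, the utility for each realization should be multiplied by $\beta(t')/\beta(t)$.

\subsection{FOLLOWING AN ARBITRARY SCHEDULE}

Theorem~\ref{thm:main} applies to every cost function, including the ones it produces, so it can be iterated. The formulas do not grow under iteration. For $b\in\reals^\X$, let
\[
C_b(q)=\max\Bigl\{C(q),\ \max_{x\in\X}\,[C^x(q)+b_x]\Bigr\}.
\]

\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
\textbf{Protocol 1: Adaptive decrease.}
Start at a state $s$ with $b=0$, so that $C_b=C$. For trade $i=1,2,\dots$:
\begin{enumerate}
\item Choose $\alpha_i\in[0,1]$ and update, simultaneously for all $x$,
\[
b_x\gets b_x+(1-\alpha_i)\bigl[C_b(s)-C^x(s)-b_x\bigr].
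\]
\item Sell the requested bundle $r$ for $C_b(s+r)-C_b(s)$, and set $s\gets s+r$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{theorem}
\label{thm:adaptive}
If $X$ is admissible, then for every cost function and every sequence of trades, the $i$th update of Protocol~1 is an $\alpha_i$-switch. For arbitrary $X$, the same holds in the extension by $(X,X^2)$.
\end{theorem}

If trade $i$ arrives at time $t_i$, with $t_0=0$, the choice $\alpha_i=\beta(t_i)/\beta(t_{i-1})$ follows the schedule exactly while maintaining \Price, \CondPrice{} and \ExUtil. The choice $\alpha_i=0$ closes the submarket. The worst-case loss is at most that of $C$ (Appendix~\ref{app:loss}). Evaluating $C_b$ requires $C$ and the $|\X|$ conditional costs; we make no claim of efficiency when these are hard to compute.

\subsection{COST FUNCTIONS FIXED IN ADVANCE}

In DFW's gradual protocol, cost functions $(C_t)_{t\ge0}$ with $C_0=C$ are fixed beforehand. Only the state adapts, through a map $\NewState(s;t,t')$. Say that such a market maker \emph{fades out} $X$ if
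\begin{itemize}
\item every replacement of $(C_t,s)$ by $(C_{t'},\NewState(s;t,t'))$, for $t\le t'$, satisfies \Price{} and \ExUtil, and
\item for all $s$ and $x$, the utility for $X=x$ under $C_t$ at $\NewState(s;0,t)$ tends to $0$ as $t\to\infty$.
\end{itemize}

\begin{theorem}
\label{thm:oblivious}
A market maker that starts from $C$ and fades out $X$ exists if and only if, for every state $s$,
\begin{enumerate}
\item[(i)] $p(s)\subseteq\conv\bigcup_{x\in\X}p^x(s)$, and
\item[(ii)] there is an affine function $a_s$ that equals $u_x(s)-u_x(0)$ on $\M^x$ for every $x\in\X$.
\end{enumerate}
In that case there is a function $\psi$ on $\M$ with the following property. For any schedule $\beta$, let $C_t$ have conjugate $R-(1-\beta(t))\psi$, and let
\[
\NewState(s;t,t')=s+(1-\alpha)\nabla a_s,\qquad \alpha=\beta(t')/\beta(t).
\]
Then every replacement is an $\alpha$-switch.
\end{theorem}

Condition (i) is a law of total expectation: prices are averages of conditional prices. Condition (ii) says that the change in the utility for $X$ can be replicated by a bundle and cash.

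\begin{example}
The logarithmic market scoring rule (LMSR)~\cite{Hanson} has one indicator security for each outcome and $C(q)=\ln\sum_\omega e^{q_\omega}$. Its conditional prices are conditional probabilities, so (i) holds for every $X$. Every payoff can be replicated, so (ii) holds too. Up to an additive constant, the construction gives the nested-logit cost
\[
C_t(q)=\beta(t)\ln\sum_{x}|\Omega^x|\Bigl(\frac1{|\Omega^x|}\sum_{\omega\in\Omega^x}e^{q_\omega}\Bigr)^{1/\beta(t)} .
\]
\end{example}

\begin{example}
\label{ex:lcmm}
Take three outcomes with indicator securities, and let $R(\mu)=\sum_{i=1}^3[\mu_i\ln\mu_i+(1-\mu_i)\ln(1-\mu_i)]$ on the simplex. This is a linearly constrained market with three binary LMSR submarkets, and $X=\rho_1$ meets the hypotheses of~\cite[Theorem 4]{DFW}. At $s=(-\ln3,0,-\ln3)$ the price is $(\frac14,\frac12,\frac14)$. The conditional prices are $(1,0,0)$ and $(0,a,1-a)$ with $a/(1-a)=\sqrt3$. All their averages have $\mu_2=\sqrt3\,\mu_3$, so (i) fails. By projection, it also fails in every extension. Hence neither DFW's mechanism nor any other with cost functions fixed in advance can fade out $X$. Protocol~1 follows every schedule here, since both events are exposed.
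\end{example}

\appendix

\section{CONVEX ANALYSIS}

We use four facts from~\cite{Rock}. A closed convex function whose domain is a polytope is continuous on it (Theorem 10.2). Conjugation is an order-reversing involution on closed proper convex functions (Section 12). Subgradients exist on the relative interior of the domain (Theorem 23.4). The subdifferential of a sum of finite convex functions is the sum of the subdifferentials (Theorem 23.8).

The first lemma is DFW's roof construction, with the index $\bot$ added.

\begin{lemma}
\label{lem:roof}
Fix $C$ and $s$. Let either $I=\X$ and $\alpha=0$, or $I=\X_\bot$ and $\alpha\in[0,1]$. Put $\delta_x=(1-\alpha)u_x$ for $x\in I$. Then $\hat C=\max_{x\in I}[C^x+\delta_x]$ is a cost function with $\hat C(s)=C(s)$. Its profile at $s$ is
\begin{equation}
\label{eq:roof}
\hat g=f+\min_{\lambda\in\Delta(I)}\,[J^\lambda-\lambda\cdot\delta].
\end{equation}
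This is the largest convex function on $\M$ that is at most $f-\delta_x$ on $\M^x$ for every $x\in I$. Moreover, $\hat g\ge\alpha f$.
\end{lemma}

\begin{proof}
Let $G(\mu)$ be the minimum of $\sum_x\lambda_x(R(\mu^x)-\delta_x)$ over $\lambda\in\Delta(I)$ and $\mu^x\in\M^x$ with $\sum_x\lambda_x\mu^x=\mu$. Its domain is $\M$. By compactness and continuity, the minimum is attained and $G$ is closed. The epigraph of $G$ is the convex hull of the epigraphs of the restrictions $(R-\delta_x)|_{\M^x}$, so $G$ is their largest common convex minorant. Maximizing first over the $\mu^x$ and then over $\lambda$ shows that the conjugate of $G$ is $\hat C$.

We have $C^x(s)+\delta_x=C(s)-\alpha u_x$, whose maximum over $I$ is $C(s)$ in both cases. Hence $\hat g=G+(f-R)$. This gives~\eqref{eq:roof}, and it gives maximality because $f-R$ is affine. Finally, $f\ge u_x$ on $\M^x$ implies $\alpha f\le f-\delta_x$ there, so $\alpha f\le\hat g$ by maximality.
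\end{proof}

\begin{lemma}
\label{lem:dual}
For $y\in\X$ and $\lambda\in\Delta(\X_\bot)$,
\[
\sup_{s\in\reals^K}\,[\lambda\cdot u(s)-u_y(s)]=\sup_{\M^y}J^\lambda .
\]
\end{lemma}

\begin{proof}
The function $R^\lambda$ is convex, is closed by compactness, and has conjugate $\sum_x\lambda_xC^x$. For $c\in\reals$, the left side is at most $c$ exactly when $C^y\le\sum_x\lambda_xC^x+c$ everywhere. By conjugation, this holds exactly when $R\ge R^\lambda-c$ on $\M^y$.
\end{proof}

\begin{lemma}
\label{lem:jensen}
Let a switch satisfy \ExUtil, and put $\delta_x=u_x-\tu_x$. If $\mu\in\M^y$ is a convex combination $\sum_i\kappa_i\mu^i$ of points $\mu^i\in\M^{x_i}$, then
\[
\sum_i\kappa_i\delta_{x_i}-\delta_y\le\sum_i\kappa_iR(\mu^i)-R(\mu).
\]
\end{lemma}

\begin{proof}
On $\M^x$ we have $g=f-\delta_x$. Substitute this into $g(\mu)\le\sum_i\kappa_ig(\mu^i)$ and cancel the affine function $f-R$.
\end{proof}

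\begin{lemma}
\label{lem:geom}
Suppose that $\Omega^y$ is not exposed, and let $A=\aff\M^y$. There are points $z^1,\dots,z^k$, each in a cell other than $\M^y$, whose convex hull meets $A$ in exactly one point $z$. For every $w\in\relint\M^y$ there is $\theta\in(0,1)$ with $(1-\theta)w+\theta z\in\M^y$.
\end{lemma}

\begin{proof}
There are other cells, since $\Omega$ itself is exposed. If their convex hull missed $A$, a linear function would strictly separate the two sets. Being bounded on one side on $A$, it would be constant there, and so it would expose $\Omega^y$. Thus we can choose points $z^1,\dots,z^k$ in other cells whose hull meets $A$, with $k$ minimal.

The weight vectors $\kappa$ with $\sum_i\kappa_iz^i\in A$ form the intersection of a simplex with an affine space. If there were two of them, the line through them would contain one with a zero coordinate, contradicting minimality. So $z$ is unique. The last assertion holds for small $\theta$ because $z\in A$.
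\end{proof}

\section{PROOFS FROM SECTION~\ref{sec:sudden}}

\subsection{PROOF OF THEOREM~\ref{thm:main}}

\paragraph{(a) implies (b).}
Apply Lemma~\ref{lem:roof} with $I=\X_\bot$. Then $\hat C$ is~\eqref{eq:switch}, we have $\alpha f\le\hat g\le f$ on $\M$, and $\hat g\le f-\delta_y$ on $\M^y$. It remains to prove $\hat g(\mu)\ge f(\mu)-\delta_y$ for $y\in\X$ and $\mu\in\M^y$.

If $\M^y=\{\mu\}$, then $u_y=f(\mu)$, so $f(\mu)-\delta_y=\alpha f(\mu)\le\hat g(\mu)$.

Otherwise $\Omega^y$ is exposed by some $v$. The maximum of $v$ over $\M$ is attained at $\mu$ and at no point of another cell. Therefore $J^\lambda(\mu)<\infty$ forces $\lambda$ to be supported on $\{y,\bot\}$. For such $\lambda$ we have $\lambda\cdot\delta\le\delta_y$, and $J^\lambda\ge0$ by convexity. Now use~\eqref{eq:roof}.

\paragraph{(b) implies (c), and (c) implies (d).}
A $0$-switch is a closing, and \ZeroUtil{} implies \DecUtil.

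\paragraph{(d) implies (a).}
Suppose that $X$ is not admissible. We construct a convex $R\ge0$ with a unique zero $\nu$, and take $s=0$, so that $f=R$. Consider a switch satisfying \ExUtil{} and \DecUtil, and put $\delta_x=u_x-\tu_x$. Then
\begin{equation}
\label{eq:signs}
\delta_x=0\ \text{ if }\nu\in\M^x,\qquad \delta_x>0\ \text{ if }\nu\notin\M^x .
\end{equation}

\emph{Case 1: two cells intersect.} They are distinct, so we can name them $\M^x$ and $\M^y$ with some $\nu\in\M^y\setminus\M^x$. Take $R(\mu)=\|\mu-\nu\|$. At a common point of the two cells, \ExUtil{} gives $\delta_x=\delta_y$. This contradicts~\eqref{eq:signs}.

\emph{Case 2: the cells are pairwise disjoint.} Choose $y$ such that $\Omega^y$ is not exposed and $\M^y$ is not a point. Take $A$, $z^i$, $z$, $w$ and $\theta$ as in Lemma~\ref{lem:geom}, and let $Z=\conv\{w,z^1,\dots,z^k\}$. Since $w\in A$, the uniqueness of $z$ gives $Z\cap A=[w,z]$.

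Choose $\nu\in\M^y\setminus[w,z]$. If $z\ne w$, take a point slightly beyond $w$ on the ray from $z$ through $w$. If $z=w$, take any other point of $\M^y$. Then $\nu\notin Z$. By strict separation and scaling, there is an affine $\ell$ with $\ell(\nu)=0$ and $\ell(\mu)\ge\|\mu-\nu\|$ on $Z$. Set
\[
R(\mu)=\max\{\ell(\mu),\ \|\mu-\nu\|\}.
\]
This function has the unique zero $\nu$ and is affine on $Z$. Write $z=\sum_i\kappa_iz^i$ with $z^i\in\M^{x_i}$ and $x_i\neq y$. Lemma~\ref{lem:jensen}, applied to $(1-\theta)w+\theta\sum_i\kappa_iz^i\in\M^y$, gives
\[
\theta\Bigl(\sum_i\kappa_i\delta_{x_i}-\delta_y\Bigr)\le0 .
\]
But $\nu$ lies only in $\M^y$, so the left side is positive by~\eqref{eq:signs}. \qed

\subsection{PROOF OF THEOREM~\ref{thm:fixed}}

By~\eqref{eq:roof}, the inequality $\hat g\ge f-\delta_y-\varepsilon$ holds on $\M^y$ if and only if
\begin{equation}
\label{eq:state}
(1-\alpha)\,[\lambda\cdot u(s)-u_y(s)]\le\inf_{\M^y}J^\lambda+\varepsilon
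\qquad\text{for all }\lambda\in\Delta(I).
\end{equation}

For (a), take $I=\X$ and $\alpha=0$. Then $0\le\hat g\le f-u_x$ on $\M^x$, so $\hat g$ satisfies \ZeroUtil. By maximality, $\hat g$ dominates the profile of any $\varepsilon$-closing. Hence an $\varepsilon$-closing exists at $s$ if and only if $\hat g$ is one, that is, if and only if~\eqref{eq:state} holds for every $y$.

For (b), take $I=\X_\bot$ and $\varepsilon=0$. Then $\alpha f\le\hat g\le f$, and $\hat g$ dominates the profile of any $\alpha$-switch. So an $\alpha$-switch exists at $s$ if and only if~\eqref{eq:state} holds for every $y$.

In both cases, take the supremum over $s$ using Lemma~\ref{lem:dual}. \qed

\subsection{PROOF OF PROPOSITION~\ref{prop:generic}}

Let $\mathcal P$ be the set in question. By Theorem~\ref{thm:fixed}, $R\in\mathcal P$ exactly when $J^\lambda$ is constant on every cell for every $\lambda\in\Delta(\X)$. The domain $\M^\lambda$ of $J^\lambda$ does not depend on $R$, and changing $R$ uniformly by at most $\eta$ changes $J^\lambda$ there by at most $2\eta$. So $\mathcal P$ is closed.

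Let $R_0$ be any continuous convex function, let $\eta>0$, and put $R=R_0+\eta\|\mu\|_2^2$. We show that $R$ or an arbitrarily small smooth perturbation of it lies outside $\mathcal P$. Suppose that $R\in\mathcal P$. Then
\begin{equation}
\label{eq:mink}
\M^\lambda\cap\M^y\ne\emptyset\quad\Longrightarrow\quad\M^y\subseteq\M^\lambda .
\end{equation}
Taking point masses for $\lambda$ shows that intersecting cells contain each other. Hence the cells are pairwise disjoint.

Choose $y$ violating admissibility. Lemma~\ref{lem:geom} gives $\lambda\in\Delta(\X)$ with $\lambda_y=0$ and $\theta\in(0,1)$ such that $(1-\theta)\M^y+\theta\M^\lambda$ meets $\M^y$. By~\eqref{eq:mink}, this set contains $\M^y$. Comparing support functions yields $\M^y\subseteq\M^\lambda$.

Let $\phi$ be smooth and compactly supported, nonconstant on $\M^y$, and zero on the other cells. For small $\tau>0$, the function $R+\tau\phi$ is strongly convex. This perturbation leaves $R^\lambda$ unchanged, so it makes $J^\lambda$ nonconstant on $\M^y$. Thus $R+\tau\phi\notin\mathcal P$. This proves that the complement of $\mathcal P$ is dense. The last assertion follows by taking $R_0=0$. \qed

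\subsection{PROOF OF THEOREM~\ref{thm:binary}}

We first find realizations $x\ne y$, a vertex $\nu$ of $\M$ in $\M^y\setminus\M^x$, and a convex combination of points of cells that lies in $\M^y$ and gives weight $\kappa>0$ to a point of $\M^x$.

If two cells intersect, name them so that $\M^y\not\subseteq\M^x$. Some $\nu\in\rho(\Omega^y)$ then lies outside $\M^x$, and a common point of the cells is the required combination, with $\kappa=1$. If the cells are disjoint, take $y$ with $\Omega^y$ not exposed, any $\nu\in\rho(\Omega^y)$, and the combination $(1-\theta)w+\theta z$ from Lemma~\ref{lem:geom}.

Choose $v$ whose unique maximizer on $\M$ is $\nu$, scaled so that $v\cdot(\nu-\mu)\ge1$ on $\M^x$. Let $s_n=nv$ and $H=\max_\M R-\min_\M R$. Then
\[
nv\cdot\nu-\max_\M R\le C(s_n)\le nv\cdot\nu-\min_\M R .
\]
It follows that $u_y(s_n)\le f_{s_n}(\nu)\le H$ and $u_x(s_n)\ge n-H$. Under \DecUtil, all entries of $\delta=u-\tu$ are nonnegative, and $\delta_y\le u_y\le H$. Lemma~\ref{lem:jensen} gives $\kappa\delta_x\le\delta_y+H\le2H$. Take $B=2H/\kappa$. \qed

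\subsection{PROOF OF THEOREM~\ref{thm:extra}}

\paragraph{Part (a).}
The extended cells are $\M^x\times\{u_x\}$, and $z\ge0$ for $(\mu,z)\in\M_+$. Define
\[
g(\mu,z)=\max\{f(\mu)-(1-\alpha)z,\ \alpha f(\mu)\}.
\]
This function is continuous and convex, and $\alpha f(\mu)\le g(\mu,z)\le f(\mu)$. In particular its minimum on $\M_+$ is $0$, so it is a profile. On $\M^x\times\{u_x\}$ we have $f(\mu)\ge z$, so $g=f-(1-\alpha)u_x$. Thus $g$ defines an $\alpha$-switch.

The conditional costs of the extension are $C^x(q)+ru_x$. So~\eqref{eq:extra} is the function $\hat C$ of Lemma~\ref{lem:roof} for the extension, with $I=\X$. By maximality its profile is at least the function $g$ just constructed for $\alpha=0$, and on each cell it is at most $f-u_x$. It therefore equals $f-u_x$ on each cell and is a closing.

\paragraph{Part (b).}
The payoff $2yX-X^2=y^2-(X-y)^2$ is maximized exactly on $\Omega^y$. Apply Theorem~\ref{thm:main} to the extension.

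\paragraph{Part (c).}
Let $\Omega=\{0,1,2,3,5,6\}$ and $\rho(\omega)=\omega$, and let $X$ have the level sets $\{0,3\}$, $\{1,5\}$ and $\{2,6\}$. The cells $[0,3]$, $[1,5]$ and $[2,6]$ all contain $2$. Fix $C$ and $\sigma$. Each extended cell contains a point $(2,z_x)$. These three points are collinear, so one of them, with index $y$, is a convex combination of the other two. Call the weights $\lambda$, with $\lambda_y=0$.

Suppose that at every $(s,0)$ some switch satisfies \ExUtil{} and $\tu=\alpha u$, where $\alpha<1$ may depend on $s$. The function $R_+$ takes the same value at the three points, so Lemma~\ref{lem:jensen} gives $\lambda\cdot u(s)\le u_y(s)$. The utilities at $(s,0)$ are those of the original market. Lemma~\ref{lem:dual}, applied in the original market, now shows that $J^\lambda$ is finite on $\M^y$, that is, $\M^y\subseteq\M^\lambda$.

This is impossible for $\M^y=[0,3]$, because of the endpoint $0$, and for $\M^y=[2,6]$, because of the endpoint $6$. For $\M^y=[1,5]$, let $\theta$ be the weight on $[2,6]$. Then $\M^\lambda=[2\theta,3+3\theta]$, and containment requires both $\theta\le\frac12$ and $\theta\ge\frac23$. \qed

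\section{PROOFS FROM SECTION~\ref{sec:gradual}}

\subsection{PROOF OF THEOREM~\ref{thm:adaptive}}

We show by induction that $C_b$ is a cost function whose conjugate equals $R-b_x$ on each $\M^x$. This holds for $b=0$. Suppose that it holds before update $i$. The conditional costs of $C_b$ are then $C^x+b_x$, and its utilities are $C_b(s)-C^x(s)-b_x$. Let $\delta\ge0$ be the increment to $b$. Formula~\eqref{eq:switch}, applied to $C_b$, gives
\[
\max\Bigl\{C_b,\ \max_x\,[C^x+b_x+\delta_x]\Bigr\}=C_{b+\delta}.
\]
By Theorem~\ref{thm:main}, the update is an $\alpha_i$-switch. It lowers the profile by $\delta_x$ on $\M^x$, and $C_{b+\delta}(s)=C_b(s)$ by Lemma~\ref{lem:roof}. So it lowers the conjugate by $\delta_x$ on $\M^x$, completing the induction. The second assertion follows from Theorem~\ref{thm:extra}(b). \qed

\subsection{PROOF OF THEOREM~\ref{thm:oblivious}}

\paragraph{Necessity.}
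Let $g^t_s$ be the profile of $C_t$ at $\NewState(s;0,t)$. By \ExUtil, $f_s-g^t_s$ is a constant $\delta^t_x(s)$ on $\M^x$, and by assumption $\delta^t_x(s)\to u_x(s)$. Fix states $s$ and $s'$. Two profiles of the same cost function differ by an affine function. Hence
\[
a^t=(f_{s'}-f_s)-(g^t_{s'}-g^t_s)
\]
is affine, and it equals $\delta^t_x(s')-\delta^t_x(s)$ on $\M^x$. The vectors in $\reals^\X$ that arise as the values of an affine function constant on each cell form a linear subspace, which is closed. It therefore contains $u(s')-u(s)$. This proves (ii).

Let $\mu\in p(s)$, and write $\mu=\sum_x\lambda_x\mu^x$ with $\mu^x\in\M^x$ and $\lambda\in\Delta(\X)$. By \Price, $f_s(\mu)=g^t_s(\mu)=0$. So
\[
0\le g^t_{s'}(\mu)=f_{s'}(\mu)-a^t(\mu)
=C(s')-C(s)-\mu\cdot(s'-s)-\sum_x\lambda_x[\delta^t_x(s')-\delta^t_x(s)].
\]
Let $t\to\infty$ and use $u_x=C-C^x$ to obtain
\[
\sum_x\lambda_x[C^x(s')-C^x(s)]\ge\mu\cdot(s'-s).
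\]
As $s'$ is arbitrary, $\mu\in\partial\bigl(\sum_x\lambda_xC^x\bigr)(s)=\sum_x\lambda_xp^x(s)$. This proves (i).

\paragraph{Sufficiency.}
Assume (i) and (ii). We proceed in four steps.

\emph{Step 1: closing is possible at every state.}
Let $\lambda\in\Delta(\X)$. If $\M^\lambda$ misses $\M^y$, then $J^\lambda=+\infty$ on $\M^y$. Otherwise, evaluating $a_s$ at a common point shows that $\lambda\cdot u(s)-u_y(s)$ is a constant $c$ independent of $s$. Then $C^y=\sum_x\lambda_xC^x+c$, and conjugation gives $J^\lambda=c$ on $\M^y$. Theorem~\ref{thm:fixed}(a) applies.

\emph{Step 2: definition of $\psi$.}
Let $h_s$ be the profile $\hat g$ of Lemma~\ref{lem:roof} at $s$, with $I=\X$. By Step 1 and maximality, $h_s=f_s-u_x(s)$ on each $\M^x$. Being nonnegative and convex, $h_s$ vanishes on $Z_s=\conv\bigcup_xp^x(s)$.

The upper bounds defining $h_s$ and $h_0$ differ on every cell by the same affine function $f_s-f_0-a_s$. So $h_s-h_0$ equals this function. Setting $\psi=f_0-h_0$, we get
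\begin{equation}
\label{eq:decomp}
f_s=h_s+\psi+a_s\qquad\text{for all }s .
\end{equation}
For $\gamma\in(0,1]$, the function $R_\gamma=R-(1-\gamma)\psi=\gamma R+(1-\gamma)(h_0-C(0))$ is continuous and convex on $\M$.

\emph{Step 3: invariance of $\psi$.}
Write $\mu\sim\mu'$ if every affine function that is constant on each cell takes the same value at $\mu$ and $\mu'$. We claim that this implies $\psi(\mu)=\psi(\mu')$. Mixing both points with a fixed point of $\relint\M$ preserves $\sim$. By continuity, we may therefore assume that $\mu,\mu'\in\relint\M$.

Restrict all functions to the segment $[\mu,\mu']$. There $f_0$ and $h_0$ are absolutely continuous, and both are differentiable at all but countably many interior points. Let $\nu$ be such a point of differentiability, and choose $s\in\partial R(\nu)$. Then $f_s(\nu)=0$, and (i) gives $h_s(\nu)=0$. The functions $f_s$ and $h_s$ differ from $f_0$ and $h_0$ by affine functions and are minimized at $\nu$, so their derivatives along the segment vanish at $\nu$. Also, $a_s$ is constant on the segment. By~\eqref{eq:decomp}, the derivative of $\psi$ vanishes at $\nu$. The claim follows.

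\emph{Step 4: the switch.}
Let $\gamma=\beta(t)$, and let $F$ be the profile at an arbitrary state $s$ of the cost function with conjugate $R_\gamma$. By~\eqref{eq:decomp}, for some constant $c$,
\[
F=f_s-(1-\gamma)\psi+c=h_s+\chi,\qquad\text{where }\chi=\gamma\psi+a_s+c .
\]
By Step 3, $\chi$ is constant on each class of $\sim$. Every class meets $Z_s$, because $\sum_x\lambda_x\mu^x\sim\sum_x\lambda_x\hat\mu^x$ whenever $\mu^x\in\M^x$ and $\hat\mu^x\in p^x(s)$. On $Z_s$ we have $\chi=F\ge0$, so $\chi\ge0$ on $\M$. Each cell lies in one class and contains a zero of $h_s$, so $\chi=\min_{\M^x}F$ on $\M^x$.

Put $g=h_s+\alpha\chi$. Then $\alpha F\le g\le F$, so $\min_\M g=0$, and $g=F-(1-\alpha)\min_{\M^x}F$ on $\M^x$. By~\eqref{eq:decomp},
\[
g(\mu)=R_{\alpha\gamma}(\mu)-\bigl(s+(1-\alpha)\nabla a_s\bigr)\cdot\mu+\text{constant}.
\]
Since $\alpha\gamma=\beta(t')$, the function $g$ is the profile of $C_{t'}$ at $\NewState(s;t,t')$. The replacement is thus an $\alpha$-switch. Any schedule tending to $0$ now fades out $X$. \qed

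\section{BOUNDS ON WORST-CASE LOSS}
\label{app:loss}

The telescoping argument of~\cite[Appendix H]{DFW} covers all of our $\alpha$-switches and closings.

\begin{proposition}
Start from $(C,s^0)$ and perform any finite sequence of trades, extensions, and switches satisfying \ExUtil. Suppose that the $i$th switch lowers the utility for $X=x$ by $\delta^i_x\ge0$. If the outcome is $\omega$, the market maker loses at most
\[
f_{s^0}(\rho(\omega))-\sum_i\delta^i_{X(\omega)} .
\]
In particular, its loss is at most $\max_\omega f_{s^0}(\rho(\omega))$, the worst-case loss of $C$ alone.
\end{proposition}

\begin{proof}
Let $\Phi\ge0$ be the current profile evaluated at the current payoff vector of $\omega$. Initially $\Phi=f_{s^0}(\rho(\omega))$. By the definition of a profile, a trade lowers $\Phi$ by exactly the trader's net profit under $\omega$. An extension leaves $\Phi$ unchanged. By \ExUtil, the $i$th switch lowers $\Phi$ by $\delta^i_{X(\omega)}$. Sum these changes and use the nonnegativity of the final value.
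\end{proof}

\end{document}
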